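\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{question}[theorem]{Question}
\begin{document}
\title{\Large\textbf{A SHORT PROOF OF THE RAMSEY CHARACTERISATION OF EVENTUALLY PERIODIC WORDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a colouring of the finite words, a factorisation $u_1u_2\cdots$ of an infinite word is `super-monochromatic' if all products $u_{k_1}\cdots u_{k_n}$ with $k_1<\cdots<k_n$ receive one colour. Ivan, Leader and Zamboni proved that the eventually periodic words are exactly those for which, under every finite colouring, some suffix has such a factorisation. Their proof rests on an intricate Ramsey result about alternating sums.

We give a direct proof, about a page long, that uses three colours and involves no alternating sums. Separately, we show that two colours are enough, and we give a short proof of the result about alternating sums.
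\end{abstract}

\section{Introduction}

Fix an alphabet $X$, which may be infinite, and write $X^*$ for the set of non-empty finite words on $X$. A \textit{factorisation} of an infinite word expresses it as $u_1u_2\cdots$ with each $u_i\in X^*$, and its \textit{products} are the words $u_{k_1}\cdots u_{k_n}$ with $n\geq1$ and $k_1<\cdots<k_n$. Once $X^*$ has been finitely coloured, the factorisation is \textit{monochromatic} if the $u_i$ share a colour, and \textit{super-monochromatic} if all of the products do. Which infinite words have such factorisations no matter how we colour?

Wojcik and Zamboni \cite{WZ} showed that the words that always have a monochromatic factorisation are the periodic ones. Asking only that some suffix should have one is no restriction at all, by a result of Sch\"utzenberger \cite{S}.

Asking for a suffix with a super-monochromatic factorisation is more interesting. Suppose that $x$ is \textit{eventually periodic}, say $x=uvvv\cdots$. Hindman's theorem \cite{H} states that for any finite colouring of $\mathbb N$ there are $a_1<a_2<\cdots$ whose non-empty finite sums of distinct terms all have one colour. Apply it with $n$ given the colour of $v^n$. Then $v^{a_1}v^{a_2}\cdots$ is a super-monochromatic factorisation of the suffix $vvv\cdots$. This proves the easy half of the following theorem of Ivan, Leader and Zamboni \cite{ILZ}.

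\begin{theorem}\label{main}
For an infinite word $x$ on any alphabet $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] The word $x$ is eventually periodic.
\item[(b)] However $X^*$ is finitely coloured, some suffix of $x$ has a super-monochromatic factorisation.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of the other half. So for each word that is \textit{aperiodic}, meaning not eventually periodic, we must find a colouring for which (b) fails.

The theorem appears as a conjecture in work of Wojcik \cite{W}, who settled it for words that do not contain arbitrarily long squares $uu$. He also showed that, for any aperiodic word, one colour can be spent to arrange that $u_1\cdots u_n$ is a suffix of $u_{n+1}$. The proof in \cite{ILZ} starts with this reduction, and then passes from words to their positions. It is left needing a finite colouring of $\mathbb N^{(2)}$, the set of pairs $(a,b)$ of positive integers with $a<b$, under which no sequence $x_1<x_2<\cdots$ has all pairs $(x_{k_1}-x_{k_2}+\cdots+x_{k_t},x_{k_{t+1}})$, for $t$ odd and $k_1<\cdots<k_{t+1}$, of one colour. Most of \cite{ILZ} is taken up by the construction of this colouring, through a close study of carries in binary addition.

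We stay with the words. Our starting point is again Wojcik's reduction \cite[Section 3]{W}, which we prove in the form we need. We then ask just one more question about a word $u$: does it have a suffix whose first occurrence in $x$ ends exactly where the first occurrence of $u$ starts? Such suffixes already appear as one ingredient of Wojcik's colouring for words without long squares \cite[Section 6]{W}, which is the closest earlier construction to ours. The new point is that this question alone deals with every aperiodic word. The answer is `yes' for $u_2$, and hence for $u_1u_n$. If we hold $u_1$ fixed and let $n$ grow, this forces longer and longer pieces of $x$ to have the \textit{same} period $|u_1|$.

Although the result about alternating sums is no longer needed, it too has a short proof. Indeed, two colours suffice, and only the cases $t=1$ and $t=3$ matter.

\begin{theorem}\label{alt}
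There is a $2$-colouring of $\mathbb N^{(2)}$ under which no sequence $x_1<x_2<\cdots$ has all of the pairs $(x_i,x_j)$ and $(x_i-x_j+x_k,x_l)$, for $i<j<k<l$, of one colour.
\end{theorem}

Section 2 completes the proof of Theorem~\ref{main}, and it quotes no other results. The remaining sections are supplements: Section 3 lowers the number of colours from three to two, Section 4 proves Theorem~\ref{alt}, and Section 5 discusses what our method leaves open.

\section{Constructing the colouring of words}

Here we prove that (b) implies (a), in the following form.

\begin{theorem}\label{three}
If $x$ is aperiodic, then there is a $3$-colouring of $X^*$ under which no suffix of $x$ has a super-monochromatic factorisation.
\end{theorem}

\begin{proof}
Let $x=x_1x_2\cdots$. If $u=x_a\cdots x_{b-1}$, where $a<b$, we call $u$ a \textit{factor} of $x$, and say that it has an occurrence \textit{starting} at $a$ and \textit{ending} at $b$. We write $A(u)$ and $B(u)$ for the start and end of its first occurrence. Two observations will be used repeatedly.
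\begin{enumerate}
\item[(i)] \textit{An occurrence that contains the first occurrence of some word is itself a first occurrence.} Indeed, an earlier copy of the longer word would contain an earlier copy of the shorter one.
\item[(ii)] \textit{If $v$ and $w$ have occurrences with the same end, and $B(v)<B(w)$, then $v$ is a suffix of $w$.} Otherwise $w$ would be a suffix of $v$, giving $B(w)\leq B(v)$.
\end{enumerate}

Say that a word $u$ \textit{splits} if $u=vw$ for some factors $v,w$ of $x$ with $B(v)=A(w)$. In that case $u$ is a factor, and by (i) its first occurrence is made up of the first occurrences of $v$ and $w$. We colour $u\in X^*$
\begin{itemize}
\item \textit{green} if $u$ does not split;
\item \textit{red} if $u$ splits and has a suffix $s$ with $B(s)=A(u)$;
\item \textit{blue} otherwise.
\end{itemize}

Suppose that $u_1u_2\cdots$ is a super-monochromatic factorisation of a suffix of $x$, with the term $u_n$ starting at $m_n$ and ending at $m_{n+1}$. As $x$ is aperiodic, its suffixes are all different. So, for each $a$, every sufficiently long word starting at $a$ fails to occur at any of the finitely many earlier positions. Merging consecutive terms keeps a factorisation super-monochromatic, so by merging from left to right we may assume that
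\[A(u_n)=m_n\quad\text{and}\quad B(u_n)=m_{n+1}\qquad\text{for all }n.\]
In particular $u_1u_2$ splits, and therefore every product splits. Put $U_k=u_1\cdots u_k$, and note that $B(U_k)=m_{k+1}$ by (i).

\begin{claim}\label{c1}
Let $v,w$ be factors of $x$ with $B(v)<A(w)$. If $vw$ splits, then $A(vw)=A(w)-|v|$, and so $v$ has an occurrence ending at $A(w)$.
\end{claim}

\begin{proof}
Write $vw=v'w'$ with $B(v')=A(w')$. Either $v'$ is a prefix of $v$ or $w'$ is a suffix of $w$. So by (i), within the first occurrence of $vw$, either the copy of $v$ or the copy of $w$ is a first occurrence. It cannot be the copy of $v$, as then $w$ would occur starting at $B(v)<A(w)$. Hence it is the copy of $w$.
\end{proof}

We deduce that
\begin{equation}\label{end}
U_k\text{ has an occurrence ending at }m_n\text{, for all }n>k.
\end{equation}
This is clear for $n=k+1$, and for $n\geq k+2$ it is Claim~\ref{c1} applied to the product $U_ku_n$.

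\begin{claim}\label{c2}
The word $u_2$ is red, and hence so is every product.
\end{claim}

\begin{proof}
By (\ref{end}), both $u_1$ and $u_2$ have occurrences ending at $m_3$. So $u_1$ is a suffix of $u_2$ by (ii), and it satisfies $B(u_1)=A(u_2)$.
\end{proof}

\begin{claim}\label{c3}
Let $p=|u_1|$. For every $k$, any two letters of $U_k$ at distance $p$ are equal.
\end{claim}

\begin{proof}
Choose $n\geq k+2$ so large that $m_n-p>m_{k+1}$. By Claim~\ref{c1}, the first occurrence of $u_1u_n$ starts at $m_n-p$ and ends at $m_{n+1}$. Being red, $u_1u_n$ has a suffix $s$ with
\[B(s)=m_n-p>B(U_k).\]
Now $s$ has an occurrence ending at $m_{n+1}$, and by (\ref{end}) so does $U_k$. Thus $U_k$ is a suffix of $s$, by (ii), and so $U_k$ has an occurrence ending at $m_n-p$. By (\ref{end}) it also has one ending at $m_n$. Comparing these two occurrences, which are offset by $p$, gives the claim.
\end{proof}

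As $k$ is arbitrary, we have $x_{i+p}=x_i$ for all $i\geq m_1$. So $x$ is eventually periodic, a contradiction. This proves Theorem~\ref{three}, and with it Theorem~\ref{main}.
\end{proof}

\section{Removing the third colour}

With a little more work, the green words can be shared out between red and blue. The way we do this is modelled on Wojcik's colouring of non-factors \cite[Section 3]{W}, which he used to obtain two colours for the Zimin word. Of course, one colour can never be enough.

\begin{theorem}
If $x$ is aperiodic, then there is a $2$-colouring of $X^*$ under which no suffix of $x$ has a super-monochromatic factorisation.
\end{theorem}

\begin{proof}
Words that split keep their colours. If $u$ does not split, let $u^-$ be the result of deleting the longest suffix of $u$ that splits, with $u^-=u$ if there is none. Make $u$ red if $u^-$ splits, and blue otherwise. We shall use the following consequence of (i): if an occurrence of a word contains the first occurrence of a word that splits, then the longer word splits too, at the same place in $x$.

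Suppose that $u_1u_2\cdots$ is a super-monochromatic factorisation of a suffix. As before, we may assume that each term $u_n$ is a first occurrence, starting at $m_n$. After merging the terms in pairs, each $u_n$ also splits. All of this remains true of the factorisation obtained by cutting $x$ along any infinite subsequence of the $m_n$. By Ramsey's theorem \cite{R}, any finite colouring of the triples from an infinite set is constant on the triples from some infinite subset. So we may assume that the statement `$u_i\cdots u_{j-1}$ has an occurrence ending at $m_n$' holds either for all $i<j<n$ or for none.

In the first case (\ref{end}) holds, so the first occurrence of $u_n$ is preceded by $u_1$, and hence $u_1u_n$ splits, for each $n\geq2$. Thus $u_2$ and the words $u_1u_n$ have kept their old colours. The proofs of Claims~\ref{c2} and~\ref{c3} now apply unchanged, and give a contradiction.

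In the second case, let $v$ be any word that has some $u_i$ as a suffix. Then for all large $n$,
\begin{equation}\label{nosplit}
vw\text{ does not split for any prefix }w\text{ of }u_nu_{n+1}\cdots\text{ with }|w|\geq|u_n|.
\end{equation}
This is clear if $v$ is not a factor of $x$. If it is a factor, take $n\geq i+2$ with $m_n>B(v)$. Since $A(w)=m_n$, a splitting of $vw$ would give, by Claim~\ref{c1}, an occurrence of $u_i$ ending at $m_n$, and there is none.

Now choose $n$ large and then $r$ much larger, and consider the products $P=u_1u_2u_nu_{n+1}$ and $Q=Pu_r$. The suffix $u_nu_{n+1}$ of $P$ splits. But by (\ref{nosplit}), applied to finitely many words $v$, no suffix of $P$ of length at least $|u_2u_nu_{n+1}|$ does. So $P$ does not split, and $P^-=u_1t$ for a prefix $t$ of $u_2$. This word splits because $u_1$ does, and so $P$ is red. In the same way $Q$ does not split, and $Q^-=u_1u_2u_nt'$ for a prefix $t'$ of $u_{n+1}$. By (\ref{nosplit}) this word does not split, and so $Q$ is blue, a contradiction.
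\end{proof}

\section{Constructing the colouring of pairs}

This section is independent of the previous two. Let $a=\sum_{i\geq0} a_i2^i$ and $b=\sum_{i\geq0} b_i2^i$ be positive integers written in binary. We call $a_0-b_0,\,a_1-b_1,\ldots$ the \textit{difference sequence} of $(a,b)$, and write $S(a,b)$ for its number of changes of sign, zeros being ignored. Note that $S(a,b)=S(b,a)$. This is a variant of the count of jumps used in \cite{ILZ}. Its advantage is that we shall only ever apply it to sums in which no carry occurs.

\begin{proof}[Proof of Theorem~\ref{alt}]
Colour the pair $(a,b)$ red if $S(a,b-a)$ is $0$ or $1$ modulo $4$, and blue otherwise. Given $x_1<x_2<\cdots$, we must find two pairs of the stated forms with different colours, and we are free to pass to subsequences.

By Ramsey's theorem we may assume that $S(x_j-x_i,x_k-x_j)$ is constant modulo $4$ over all $i<j<k$. By compactness we may assume that $x_n$ converges to a $2$-adic integer $\alpha$. Only finitely many of the $\alpha-x_i$ can be non-negative integers. Discarding those terms, we may assume that each $\alpha-x_i$ has infinitely many binary digits equal to $1$.

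Choose a position $c$, with $2^c>x_1$, at which $\alpha-x_1$ has digit $1$. Delete finitely many terms after $x_1$, so that $x_n\equiv\alpha\pmod{2^{c+1}}$ for all $n\geq2$. Next choose a position $d>c$, with $2^d>x_2$, at which $\alpha-x_2$ has digit $1$. Delete finitely many terms after $x_2$, so that $x_n\equiv\alpha\pmod{2^{d+1}}$ for all $n\geq3$. We then have the following pattern of digits, where $*$ stands for digits about which we make no claim.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Position&below $c$&$c$&between $c$ and $d$&$d$&above $d$\\
\hline
$y_1=x_1$&$*$&0&0&0&0\\
$y_2=x_2-x_1$&$*$&1&$*$&0&0\\
$y_3=x_3-x_2$&0&0&$*$&1&$*$\\
$y_4=x_4-x_3$&0&0&0&0&$*$\\
\hline
\end{tabular}
\end{center}

There are no carries in $y_1+y_3$ or in $y_2+y_4$. So the difference sequence of $(y_1+y_3,y_2+y_4)$ is $-1$ at $c$ and $+1$ at $d$. It agrees with that of $(y_1,y_2)$ on $[0,c]$, with that of $(y_3,y_2)$ on $[c,d]$, and with that of $(y_3,y_4)$ on $[d,\infty)$. The table also shows that each of these three sequences has all its changes of sign within the interval named. Hence
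\[S(y_1+y_3,y_2+y_4)=S(y_1,y_2)+S(y_2,y_3)+S(y_3,y_4).\]
Here $S(y_2,y_3)$ is odd, since the signs at $c$ and $d$ are opposite. Also $S(y_3,y_4)\equiv S(y_2,y_3)\pmod4$, by our use of Ramsey's theorem. It follows that
\[S(y_1+y_3,y_2+y_4)\equiv S(y_1,y_2)+2\pmod 4,\]
and so the pairs $(x_1-x_2+x_3,x_4)$ and $(x_1,x_2)$ have different colours.
\end{proof}

\section{Open Problems}

Our proof of Theorem~\ref{three} begins by merging consecutive terms. This step is not available if bounded gaps are allowed between the terms, and we do not answer the question about that setting posed in \cite[Question 6]{ILZ}.

Merging also brings in products of unboundedly many terms, even though the final contradiction comes from the products $u_1u_n$. We do not know whether long products are really needed.

\begin{question}
Let $x$ be aperiodic. Is there a finite colouring of $X^*$ under which no suffix of $x$ has a factorisation $u_1u_2\cdots$ with all of the words $u_i$ and $u_iu_j$, for $i<j$, of one colour?
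\end{question}

\end{document}
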